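\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\s}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The mass function of Burgers turbulence]
{The mass function of multidimensional Burgers turbulence near the critical Hurst index}
\author{Claude}
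\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inviscid Burgers equation on $\R^d$, known in cosmology as the adhesion model, with a potential fractional Brownian initial velocity of Hurst index $H$. For every $d\ge1$ we determine the limit as $H\uparrow1$ of the whole mass function of the shocks, jointly with the principal axes of the region from which a shock collects its mass. The limit is an explicit sum over binary trees, whose edges are Brownian excursions in the cone of positive definite matrices. In this limit the excursion set rule is exact for the longest axis in every dimension, and the Press--Schechter formula for the mass is exact if and only if $d=1$.

\medskip
\noindent\textbf{Keywords:} Burgers turbulence; adhesion model; mass function; convex envelope; matrix Brownian motion

\medskip
\noindent\textbf{MSC 2020:} 60G60; 35R60; 60J65; 85A40.
\end{abstract}
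\maketitle

\section{Introduction and main result}\label{s1}

Burgers turbulence is the statistical theory of the inviscid Burgers equation with random data. Since the work of Gurbatov, Saichev and Shandarin \cite{GSS}, it has served as a model for the formation of sheets, filaments and clusters of matter; see \cite{BK,VDFN} for surveys. Its basic statistic is the mass function, that is, the law of the mass of the shock containing a typical particle. The standard prediction for this law is the formula of Press and Schechter \cite{PS}. Bond, Cole, Efstathiou and Kaiser \cite{BCEK} explained it by a first passage problem for the smoothed initial density, an approach called excursion set theory. Both arguments are heuristic. The problem of finding the true mass function of the Burgers dynamics, and of testing these predictions against it, goes back to Vergassola, Dubrulle, Frisch and Noullez \cite{VDFN}.

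Exact answers are essentially one-dimensional. They are known for white noise velocity \cite{FM,Gr} and for Brownian velocity \cite{Be,SAF,Si}. For fractional Brownian velocity on the line, Molchan obtained tail estimates \cite{Mo1} and the dimension of the regular Lagrangian points \cite{Mo2}. For isotropic data in dimension $d\ge2$ there are scaling predictions and simulations \cite{VB,VDFN}, and a conjectural solution for a special covariance \cite{LRW}. Valageas and Bernardeau \cite{VB} found Press--Schechter scaling to be very accurate for $d=1$ and less so for $d=2$. We know of no derivation of the mass function for isotropic Gaussian data with $d\ge2$.

Here we solve the problem in all dimensions in the limit $H\uparrow1$. Put $\eps:=1-H$, and let the initial velocity be $\nabla\phi$, where $\phi$ is the centred Gaussian field with
\begin{equation}\label{e:phi}
\Ee[\phi(x)\phi(y)]=\frac{2\eps}{|\mathbb S^{d-1}|}\int_{\R^d}
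(e^{i\xi\cdot x}-1-i\xi\cdot x)(e^{-i\xi\cdot y}-1+i\xi\cdot y)\frac{d\xi}{|\xi|^{d+4-2\eps}}.
\end{equation}
Then $\nabla\phi$ is a fractional Brownian field of index $H$. The linear density contrast $-\Delta\phi$ has power spectrum proportional to $|\xi|^{-d+2\eps}$, and its modes with $|\xi|\le1/R$ have total variance $R^{-2\eps}$. Thus $H=1$ is the critical index at which all octaves contribute equally. For $d=3$ it corresponds to the slope $-3$ which the cold dark matter spectrum approaches at small scales.

By self-similarity it is enough to consider time one. Let $\psi(y):=|y|^2/2+\phi(y)$, and let $\bar\psi$ be its convex envelope. As in \cite{VB,VDFN}, the particle starting from $y$ is located at $\nabla\bar\psi(y)$. The Lagrangian cell of the origin and its mass are
$$
\cC:=\{y\in\R^d:\nabla\bar\psi(y)=\nabla\bar\psi(0)\},\qquad M:=|\cC|.
$$
Let $r_1\ge\dots\ge r_d$ be the semi-axes of the John ellipsoid of the convex set $\cC$. The Press--Schechter formula asserts that, for some threshold $\delta_c>0$ and a standard normal variable $\mathcal N$,
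\begin{equation}\label{e:PS}
\delta_c\,M^{\eps/d}\ \text{ has the law of }\ |\mathcal N|.
\end{equation}

We now describe the actual limit. Let $W$ be the Brownian motion in symmetric $d\times d$ matrices with
\begin{equation}\label{e:W}
\Var\tr(BW_t)=t\int_{\mathbb S^{d-1}}(\omega\cdot B\omega)^2\,d\omega ,
\end{equation}
where $d\omega$ is the uniform probability measure. For $A>0$, let $P_A$ be the law of $Y=A+W$, and let $\sigma$ be the first time at which $Y$ is singular. Let $Q_A$ be the Doob transform, by the harmonic function $\det$, of $Y$ killed at $\sigma$. It extends continuously to all $A\ge0$ by Proposition \ref{p:Q}. If $A$ has corank one, let $v(A)$ be a unit vector in its kernel and $\det'A$ the product of its nonzero eigenvalues. Writing $\mu[F]$ for $\int F\,d\mu$, define measures $\nu_A$ on pairs (positive time, matrix) by
\begin{equation}\label{e:nu}
\nu_A[F]:=\frac{P_A[\det'(Y_\sigma)F(\sigma,Y_\sigma)]}{\det A},\qquad
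\nu_A[F;\sigma>u]=Q_A\big[\nu_{Y_u}[F(u+\cdot\,,\cdot)]\big],\quad u>0.
\end{equation}
The first formula is the definition for $A>0$, and it implies the second by the Markov property. The second is the definition for singular $A\ge0$.

Let $\mathbb T_d$ be the set of binary trees with $d$ nodes, in which each node may have a left and a right child. We mark each node $x$ by a time $\sigma_x$ and a matrix $A_x$. Let $A_x^-$ be the matrix of the parent of $x$, with $A_x^-:=I$ at the root. Let $t_x$ be the sum of the times of $x$ and its ancestors, and let $t_{(1)}\le\dots\le t_{(d)}$ be these sums in increasing order.

\begin{theorem}\label{T:main}
Let $d\ge1$. As $H\uparrow1$,
$$
\big(r_1^{-2\eps},\dots,r_d^{-2\eps},M^{-2\eps}\big)\longrightarrow
(\tau_1,\dots,\tau_d,\ \tau_1\tau_2\cdots\tau_d)\quad\text{in law},
$$
where $0<\tau_1<\dots<\tau_d<\infty$ and, for every measurable $F\ge0$,
\begin{equation}\label{e:main}
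\Ee F(\tau_1,\dots,\tau_d)=\frac1{d!}\sum_{T\in\mathbb T_d}\int F(t_{(1)},\dots,t_{(d)})\,
\det\big(v(A_x):x\in T\big)^2\prod_{x\in T}\nu_{A_x^-}(d\sigma_x,dA_x).
\end{equation}
The variable $\tau_1$ has the law of $\sigma$ under $P_I$. If $d=1$, then \eqref{e:PS} holds in the limit with $\delta_c=1$. If $d\ge2$, it fails in the limit for every $\delta_c$.
\end{theorem}

Three remarks place the theorem in context.

\begin{itemize}
\item[(i)] Random walks of the deformation tensor are used as models of collapse in \cite{CL,SBW}. The statement about $\tau_1$ proves such a rule for the first axis. In the model of \cite{SAMS}, sheets, filaments and clusters correspond to successive barrier crossings of one walk. In \eqref{e:main} the walk instead branches at each crossing, and the branches interact through the determinant. Since the $\tau_k$ are distinct, the ratios $r_k/r_{k+1}$ are exponentially large in $1/\eps$, so typical cells are far from spherical.

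\item[(ii)] The theorem concerns the variable $M^{\eps/d}$ of \eqref{e:PS}, hence masses on a logarithmic scale. It does not give the mass function for a fixed $H<1$, which remains open. The closest rigorous work in our regime is that of Aurzada and Kilian \cite{AK}. They found the persistence exponent of integrated fractional Brownian motion to first order as $H\uparrow1$, from the convergence of its Lamperti transform to an Ornstein--Uhlenbeck process. That convergence is the one-dimensional counterpart of the appearance of $W$.

\item[(iii)] We reveal $\phi$ from large to small scales and follow the points where $\psi$ touches the supporting plane of $\bar\psi$ at the origin. A contact point splits when its Hessian degenerates. The main difficulty is that this event is not perturbative. We do not compute its law. We show that it occupies a negligible fraction of the octaves and produces exactly two nondegenerate points, and translation invariance then determines the rest. Nondegeneracy comes from a Gaussian version of the isolation argument of \cite{BV,MVV}. We also use the Kac--Rice method \cite{AW}, and the fact that minors are affine along rank-one lines, familiar from elasticity \cite{Ba}.
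\end{itemize}

Section \ref{s2} decomposes the field and localizes the contact sets. Section \ref{s3} treats the limiting matrix diffusions. Section \ref{s4} describes how contact points move and split, and Section \ref{s5} completes the proof of Theorem \ref{T:main}.

\section{Multi-scale decomposition and localization of contact sets}\label{s2}

We always take $\eps$ small, and ``w.h.p.'' means with probability tending to one as $\eps\to0$. Set
$$
L:=\log(1/\eps),\quad \eta:=\eps^{1/2},\quad N:=2\lceil\eps^{-1/100}\rceil,\quad
\lambda:=\eta N^{1/5},\quad J:=\Big\lceil\frac{\log L}{2\eps}\Big\rceil .
$$
Positive constants $c,C$ depend only on $d$. Both $X\lesssim X'$ and $X=\tO(X')$ mean $|X|\le L^CX'$. Note that every positive power of $N$ dominates every power of $L$. Balls $B(a,r)$ are closed.

Take a smooth radial bump $b\ge0$ supported in $B(0,1/2)$, and put $R_0(y):=c\int_0^1u^{11}(b*b)(y/u)\,du$. Then $R_0$ is supported in $B(0,1)$ and $\widehat R_0(\xi)\asymp(1+|\xi|)^{-d-12}$. Choose $c$ so that $\Delta^2R_0(0)=1$. Let $\phi_{s,t}$, $0<s<t\le\infty$, be the increments of a process with independent increments, each a stationary centred Gaussian field with covariance
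$$
\int_s^t\rho(u)^4R_0(y/\rho(u))\,du,\qquad\rho(u):=u^{-1/(2\eps)}.
$$
The field $\phi_{s,t}$ has range of dependence $\rho(s)$. For fixed $a$, the process $t\mapsto\nabla^2\phi_{s,s+t}(a)$ is a copy of $W$. The total spectral measure is that of \eqref{e:phi} multiplied by $\kappa_\eps:=(2\pi)^{-d}\int|\xi|^{4-2\eps}\widehat R_0\,d\xi$, which tends to one. By self-similarity this factor only divides each $r_k^{-2\eps}$ by $\kappa_\eps$. We may therefore replace $\phi$ by the sum of these increments.

For a \emph{level} $l\in\Z$, put $\rho_l:=e^{-l}$, $t_l:=e^{2\eps l}$ and $\chi_l:=\phi_{t_{l-1},t_l}$. Thus $t_{-J}\sim1/L$, $t_J\sim L$ and $t_{2J}\sim L^2$. Let $\F_n$ be generated by the increments up to time $t_n$, and set
$$
\psi_n(y):=\frac{|y|^2}2+\sum_{l\le n}\chi_l(y)\quad(n\le\infty),\qquad A_n:=\nabla^2\psi_n\quad(n<\infty).
$$
To make the sum converge we subtract from $\chi_l$, $l\le-2J$, its tangent plane at $0$. Affine terms do not affect $\cC$, so we identify $\psi$ with $\psi_\infty$.

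A \emph{configuration} $z$ is a finite list of points $a_i$ and weights $\theta_i\ge0$ with $\sum\theta_i=1$ and $\sum\theta_ia_i=0$. Write $\mu_z:=\sum\theta_i\delta_{a_i}$ and $\E_n(z):=\mu_z[\psi_n]$. The function $\psi_n$ is $C^1$ and superlinear. Its convex envelope at $0$ equals $\min\E_n$, and by Carath\'eodory's theorem $d+1$ points suffice. An affine function supporting the envelope at $0$ is tangent to $\psi_n$ at each atom of a minimizer. It is therefore unique, and we call it $\ell_n$. The \emph{contact set} is $S_n:=\{\psi_n=\ell_n\}$, and $\cC$ is the convex hull of $S_\infty$.

A point $a$ is \emph{regular} if, for all $l\in\Z$, $y\in\R^d$ and $0\le p\le3$,
\begin{equation}\label{e:R}
|\nabla^p\chi_l(a+y)|\lesssim\eta\,\rho_l^{2-p}\,e^{(l-2J)_+/4}\log(e+|y|/\rho_l).
\end{equation}
The implicit power of $L$ will be increased finitely many times. The derivatives of $\rho_l^{-2}\chi_l(\rho_l\,\cdot)$ up to order five have variance at most $C\eps t_l$. The Borell--TIS inequality \cite{AT} on unit cubes, summed over cubes and levels, shows that a given point is regular with probability at least $1-e^{-L^2}$.

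\begin{proposition}[Taylor estimates]\label{p:T}
Let $a$ be regular, $n\le\infty$ and $j\le\min(n,2J)$. Then
\begin{equation}\label{e:tail}
|\nabla^p(\psi_n-\psi_j)(a+y)|\lesssim\eta\rho_j^{2-p}\log(e+|y|/\rho_j),\qquad p=0,1,
\end{equation}
where the subtracted tangent planes are ignored. If $|y|\le r$ and $\rho_{j+1}\le r\le\eps^{-C}\rho_j$, then
\begin{gather}
|A_j(a+y)-A_j(a)|+|A_j(a)-A_{j-1}(a)|\lesssim\eta,\label{e:hess}\\
\psi_n(a+y)=\psi_n(a)+\nabla\psi_n(a)\cdot y+\tfrac12\,y\cdot A_j(a)y+\tO(\eta r^2).\label{e:taylor}
\end{gather}
The lower bound on $r$ is not needed if $j=n$. The last two estimates use \eqref{e:R} only for $l\le n$ and on $B(a,r)$.
\end{proposition}

\begin{proof}
Summing \eqref{e:R} over $l>j$ gives \eqref{e:tail}. For \eqref{e:hess}, use $p=3$ at the levels with $\rho_l\ge\eps^{-C}\rho_j$, which gives a geometric series, and $p=2$ at the remaining $O(L)$ levels. For \eqref{e:taylor}, apply \eqref{e:hess} to $\psi_j$ and \eqref{e:tail} to $\psi_n-\psi_j$.
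\end{proof}

\begin{proposition}[Isolation]\label{p:iso}
Let $f$ be deterministic and $\zeta$ a continuous centred Gaussian field. Let $z^*$ be the first minimizer of $\mu_z[f+\zeta]$ in a finite ordered family of configurations. For each $z$, let $g_z\ge0$ vanish at the points of $z$. Assume that, up to an additive constant, $g_z$ is a Cameron--Martin function of $\zeta$ with norm at most $B$ and Wiener integral $I_z$. Let $X_z$ be a functional of $\zeta$ modulo constants, with $X_z(\zeta+sg_z)=X_z(\zeta)+s$. Then, for $\gamma>0$,
$$
\Pp(|X_{z^*}|\le\gamma,\ I_{z^*}\le B)\le9\gamma B .
$$
\end{proposition}

\begin{proof}
Let $E_z$ be the part of this event where $z^*=z$, and let $0\le s\le1/B$. Adding $sg_z$ keeps $z$ the first minimizer. Hence the Cameron--Martin formula gives
$$
\Pp(z^*=z,\ |X_z-s|\le\gamma)\ge\Ee\big[e^{-sI_z-s^2B^2/2};E_z\big]\ge e^{-3/2}\,\Pp(E_z).
$$
Sum over $z$ and integrate over $s$. The left side then becomes at most $2\gamma$.
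\end{proof}

Fix a smooth $\beta\ge\min(|y|^2,1)$ with $\beta(0)=0$ and $\beta=1$ outside $B(0,1)$. For levels $m<n$ and a configuration $z$, put
$$
g_z(y):=\sum_{l=m+1}^n\rho_l^2\prod_i\beta\big((y-a_i)/\rho_l\big).
$$
Keeping one term of the sum shows that
\begin{equation}\label{e:g}
g_z(y)\ge c\min\big(\dist(y,\{a_i\}),\rho_m\big)^2
\end{equation}
if $\dist(y,\{a_i\})\ge\rho_n$. The bound holds for all $y$ if the points are $2\rho_n$-separated.

\begin{proposition}[Quadratic margin]\label{p:margin}
Let $-J\le m<n\le2J$. Let $\cZ$ be a nonempty compact $\F_m$-measurable family of configurations with a fixed number, at most $d+1$, of points, each ranging in a ball of radius $10\rho_m$. Given $\F_m$, with probability at least $1-\eps^{10}-\tO(\gamma(n-m)^2/\eta)$ there is $z\in\cZ$ such that
\begin{equation}\label{e:margin}
\E_n(z')-\E_n(z)\ge\gamma\,\mu_{z'}[g_z]\qquad\text{for all }z'\in\cZ.
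\end{equation}
\end{proposition}

\begin{proof}
By the lower bound on $\widehat R_0$, for $-J<l\le2J$ the Cameron--Martin norm for $\chi_l$ satisfies
\begin{equation}\label{e:CM}
\|\rho_l^2G(\cdot/\rho_l)\|\lesssim\eta^{-1}\|G\|_{W^{d/2+6,2}}.
\end{equation}
Take $\zeta=\psi_n-\psi_m$. Then $\|g_z\|\lesssim(n-m)/\eta$, and $g_z$ is a Lipschitz function of the points with constant $\tO((n-m)/(\eta\rho_n))$. Dudley's entropy bound and the Borell--TIS inequality give $\sup_zI_z\lesssim(n-m)^2/\eta$ outside an event of probability $\eps^{10}$.

In a finite subfamily of $\cZ$, let $X_z$ be the infimum of $(\E_n(z')-\E_n(z))/\mu_{z'}[g_z]$ over those $z'$ for which the denominator is positive. Proposition \ref{p:iso} proves the assertion for this subfamily. Now take increasing finite subfamilies with dense union. With the stated probability the assertion holds for infinitely many of them, and any limit point of the corresponding minimizers satisfies \eqref{e:margin}.
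\end{proof}

\begin{proposition}[Localization]\label{p:loc}
There is $K=\eps^{-C}$ such that w.h.p. $S_{-J}=\{0\}$ and, for all $-J\le j\le2J$, the set $S_j$ consists of at most $d+1$ points, all regular, and
\begin{equation}\label{e:loc}
S_n\subset S_j+B(0,K\rho_j),\qquad j\le n\le\infty.
\end{equation}
\end{proposition}

\begin{proof}
(1) Write $\rho=\rho_{-J}$. The origin is regular w.h.p., and $\sup_{j\le-J}|A_j(0)-I|\to0$ in probability. Subtract from $\psi_n$, $n\ge-J$, its tangent plane at $0$. By \eqref{e:taylor} the result is $|y|^2/2+o(|y|^2+\rho^2)$, uniformly in $y$ and $n$. For $n=-J$ the error is $o(|y|^2)$, so $S_{-J}=\{0\}$. In general the supporting function has its value at $0$ in $[-\rho^2,0]$, and hence has slope at most $2\rho$. Thus $S_n\subset B(0,8\rho)$.

(2) Let $j>-J$. Apply Proposition \ref{p:margin} with the levels $-J<j$ and $\gamma=\eps^5$ to the configurations of $d+1$ points in $B(0,9\rho)$ with weights at least $1/p$. The failure probability is $\tO(\eps^{5/2})$. So w.h.p., for every $j\le2J$, the conclusion holds for infinitely many $p$. Points may be repeated, so for large $p$ the minimizer is a global one and its points lie in $S_j$. A limit point $z$ has its points in $S_j$ and minimizes $\mu_{z'}[\psi_j-\gamma g_z]$ among all configurations $z'$ in the ball. The affine function supporting this problem is tangent at the atoms of $z$, where $g_z$ and $\nabla g_z$ vanish. It therefore equals $\ell_j$, and
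$$
f:=\psi_j-\ell_j\ge\eps^5g_z\quad\text{on }B(0,9\rho).
$$
In particular $S_j$ is exactly the set of points of $z$.

(3) Let $n>j$ and $\zeta=\psi_n-\psi_j$. On $B(0,9\rho)$, regularity of the origin gives $|A_j|\le\eps^{-2}$, $|\zeta|\le\eps^{-2}\rho_j^2$ and $|\nabla\zeta|\le\eps^{-2}\rho_j$. A minimizer of $\E_n$ therefore has an atom where $f\le2\eps^{-2}\rho_j^2$. By \eqref{e:g} this atom is within $\eps^{-C}\rho_j$ of $S_j$. Comparing gradients there gives $|\nabla\ell_n-\nabla\ell_j|\le\eps^{-C}\rho_j$. Now let $y\in S_n$, and let $a\in S_j$ be nearest to $y$. Since $\psi_n-\ell_n$ is no larger at $y$ than at $a$,
$$
f(y)\le2\eps^{-2}\rho_j^2+\eps^{-C}\rho_j|y-a|.
$$
With \eqref{e:g} this proves \eqref{e:loc}.

(4) Since $S_j$ is $\F_j$-measurable, w.h.p. \eqref{e:R} holds at its points for all $l>j$, simultaneously in $j$. For $l\le j$, a point of $S_j$ is within $K\rho_{l-1}$ of $S_{\max(l-1,-J)}$, where the bound at level $l$ is known. This change of centre costs a factor $O(L)$.
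\end{proof}

\begin{proposition}[Uniform weights]\label{p:unif}
On an extension of the probability space there is a configuration $(\Theta_i,x_i)_{i=0}^d$ with the following properties. Its points lie in $S_\infty$ and are listed by nondecreasing first coordinate. The vector $\Theta$ is uniform on the standard simplex and independent of $(x_i-x_0)_i$.
\end{proposition}

\begin{proof}
Restrict $\psi$ to an independent uniform translate of $p^{-1}\Z^d$. Almost surely, the lower convex hull of the graph induces a locally finite triangulation of $\R^d$. It is stationary, because $\psi$ is stationary modulo affine functions. Hence, given the simplex containing $0$ up to translation, the origin is uniformly distributed in it. The affine function interpolating $\psi$ on this simplex lies below $\psi$ on the grid and is at least $\bar\psi(0)$ at $0$. Its slope is therefore bounded as $p\to\infty$, and so are the vertices, by superlinearity. Take a subsequential limit in law, jointly with the field. The limiting affine function lies below $\psi$ and touches it at the limiting vertices, so it is $\ell_\infty$.
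\end{proof}

\section{Matrix diffusions and their exit laws}\label{s3}

A \emph{state} of rank $k$ is a triple $\s=(\theta,V,\bA)$. Here $\theta_0,\dots,\theta_k$ are positive with sum one, $V\subset\R^d$ is a $k$-dimensional subspace, and $\bA=(A^0,\dots,A^k)$ are nonnegative symmetric matrices with kernels contained in $V$. The state is \emph{positive} if all $A^i>0$. Let $\Pi$ be the orthogonal projection onto $V^\perp$, and set
$$
\Gamma=\Gamma(\s):=\Pi\sum_i\theta_i(A^i)^{-1}\Pi ,
$$
using the Moore--Penrose inverse for singular matrices. The determinant and inverse of $\Gamma$ are taken on $V^\perp$. Empty determinants equal one.

Give $(\R^d)^{k+1}$ the inner product $\sum\theta_iy_i\cdot y_i'$. Let $D(\bA)$ be the compression of $\bigoplus A^i$ to the subspace $\{y:\sum\theta_iy_i\in V\}$, and put $h=h_V:=\det D$. These definitions make sense for all symmetric matrices and all subspaces $V$. The orthogonal complement of the subspace is $\{(w,\dots,w):w\in V^\perp\}$. Jacobi's identity for complementary minors thus gives, for positive matrices,
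\begin{equation}\label{e:h}
h(\bA)=\det\Gamma\prod_i\det A^i .
\end{equation}

Let $Y=(Y^0,\dots,Y^k)$ consist of independent Brownian motions \eqref{e:W} started from $\bA$. Its generator is an average of second derivatives in rank-one directions. Hence every minor of $D(Y)$ is a martingale. For a positive state, let $P^h$ be the Doob transform by $h$ of $Y$ killed on leaving $\{D>0\}$. It is a probability measure, because $h$ vanishes on the boundary. For a single matrix and $V=\R^d$ it is $Q_A$. Since $h\tr D^{-1}$ is a sum of minors, $\tr D(Y)^{-1}$ is a nonnegative local martingale under $P^h$. Therefore
\begin{equation}\label{e:doob}
P^h\Big(\sup_t\tr D(Y_t)^{-1}>L\tr D(Y_0)^{-1}\Big)\le1/L .
\end{equation}

\begin{proposition}\label{p:Q}
The laws $Q_A$ extend to a weakly continuous Markov family indexed by $A\ge0$. Under each of them, almost surely $Y_u>0$ for all $u>0$.
\end{proposition}

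\begin{proof}
Let $\Lambda B:=\int(\omega\cdot B\omega)\,\omega\otimes\omega\,d\omega$, a positive definite operator on symmetric matrices. Under $Q_A$ we have $dY=dW+\Lambda(Y^{-1})\,dt$. Since $\tr[(Y-Y')(Y^{-1}-Y'^{-1})]\le0$, two solutions with the same noise do not move apart in the norm $\tr(B\Lambda^{-1}B)^{1/2}$. This gives the extension. Taking traces in the equation and using Fatou's lemma gives $\int_0^u\tr Y_t^{-1}dt<\infty$ for every initial point, where the integrand is infinite at singular matrices. So $Y$ enters the open cone immediately, and it stays there by the Markov property.
\end{proof}

For $k<d$, define a measure on triples $(\iota,\sigma,\bA')$ by
$$
\cK_{V,\bA}:=\sum_{i=0}^k\delta_i(d\iota)\,|\Pi v(A'^i)|^2\,\nu_{A^i}(d\sigma,dA'^i)\prod_{l\ne i}Q_{A^l}(Y_\sigma\in dA'^l).
$$
It does not involve $\theta$. With $V':=V+\R v(A'^\iota)$ and $\Gamma':=\Gamma(\theta,V',\bA')$, put
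\begin{equation}\label{e:P}
\cP_\s:=\theta_\iota\,\frac{\det\Gamma'}{\det\Gamma}\,\cK_{V,\bA}.
\end{equation}
For $x\in\R$, let $\sigma_x$ be the first time at which some $Y^i$ has an eigenvalue at most $x$. Let $\iota$ denote the index which realizes $\sigma_0$.

\begin{proposition}[Exit law]\label{p:exit}
Let $\s$ be a state of rank $k<d$. Then $\cP_\s$ is a probability measure, under which the first coordinate of $v(A'^\iota)$ is almost surely nonzero, and
\begin{equation}\label{e:exit}
\cP_\s(\sigma>t)\le Ct^{-1/2}\tr\Gamma^{-1},\qquad \cP_\s[\tr\Gamma'^{-1}]\le\tr\Gamma^{-1}.
\end{equation}
Suppose that $\s^\eps\to\s$, that $\Gamma(\s^\eps)\to\Gamma(\s)$, and that the matrices of $\s^\eps$ are at least $\eta N^{2/5}$. Then, under $P^h$ started from $\s^\eps$, the law of $(\iota,\sigma_0,Y_{\sigma_0})$ converges to $\cP_\s$, and w.h.p.
\begin{equation}\label{e:quick}
\sigma_{-2\lambda}-\sigma_{2\lambda}\le L\lambda^2 .
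\end{equation}
\end{proposition}

\begin{proof}
(1) Suppose first that $\s$ is positive. Before $\sigma_0$, \eqref{e:h} gives
$$
Z:=\tr\Gamma(Y)^{-1}=\sum_wh_{V+\R w}(Y)/h_V(Y),
$$
where $w$ runs through an orthonormal basis of $V^\perp$. So $Z$ is a positive local martingale under $P^h$. Put $G_i:=(Y^i)^{-1}\Gamma^{-1}$. The gradient of $Z$ in $Y^i$ is $\theta_iG_iG_i^T$, and $\Pi\sum\theta_iG_i$ is the identity on $V^\perp$. By \eqref{e:W} and Jensen's inequality, with Hilbert--Schmidt norms,
$$
\frac{d\langle Z\rangle}{dt}\ge d^{-2}\sum_i\theta_i^2|G_i|^4\ge d^{-3}\Big|\sum_i\theta_iG_i\Big|^4\ge d^{-3}.
$$
A time change to Brownian motion gives $P^h(\sigma_0>t)\le CZ_0t^{-1/2}$.

Brownian motion avoids semialgebraic sets of codimension two. So at $\sigma_0$ exactly one matrix is singular, it has corank one, and its kernel vector $v$ has nonzero first coordinate. Moreover $v\notin V$, since $D$ stays positive under $P^h$. As $t\uparrow\sigma_0$, the matrix $\Gamma$ blows up only in the direction $\Pi v$. Hence $Z_t\to\tr\Gamma'^{-1}$, and \eqref{e:h} gives
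$$
h(Y_{\sigma_0})=\theta_\iota|\Pi v|^2\det\Gamma'\;{\det}'\,Y^\iota_{\sigma_0}\prod_{l\ne\iota}\det Y^l_{\sigma_0}.
$$
Dividing by $h(Y_0)$ identifies the exit law as $\cP_\s$. Fatou's lemma gives the second bound in \eqref{e:exit}.

If $\s^\eps\to\s$, the densities of $P^h$ with respect to Wiener measure on a fixed time interval are bounded in $L^2$, and $\sigma_0$ is tight. Under Wiener measure the exit time and position depend almost surely continuously on the starting point. This proves the convergence. If $w$ is the unit eigenvector and $i$ the index realizing $\sigma_{2\lambda}$, then afterwards $w\cdot Y^iw$ is a nondegenerate real Brownian motion under Wiener measure. It falls by $4\lambda$ within time $L\lambda^2$ w.h.p., which proves \eqref{e:quick}.

(2) Let $\s$ be arbitrary. An approximating sequence exists, since we may add $\eta N^{2/5}I$ to each matrix. Take any such sequence and fix $u>0$. On $\{\sigma_0>u\}$, the law $P^h$ up to time $u$ has density $\det\Gamma(Y_u)/\det\Gamma(Y_0)$ with respect to the product of the laws $Q$. Under this product, $\sigma_{2\lambda}=\infty$ w.h.p. by \eqref{e:doob}, and $Y_u$ converges in law to a tuple of positive matrices by Proposition \ref{p:Q}. The Markov property, part (1), Fatou's lemma and \eqref{e:nu} give, for bounded continuous $F\ge0$,
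$$
\liminf_{\eps\to0}P^h\big[F(\iota,\sigma_0,Y_{\sigma_0});\ \eqref{e:quick}\text{ holds}\big]\ge\cP_\s[F;\sigma>u].
$$
By \eqref{e:nu} and part (1), $\cP_\s(\sigma>u)$ is the mean of $\det\Gamma(Y_u)/\det\Gamma$ under $\bigotimes_iQ_{A^i}$. For any $x>0$ we have $Y^i_u\le A^i+xI$ when $u$ is small, and $\Gamma(\theta,V,\bA+xI)\uparrow\Gamma$ as $x\downarrow0$. Thus Fatou's lemma gives $\liminf_{u\downarrow0}\cP_\s(\sigma>u)\ge1$. It follows that $\cP_\s$ has mass one, that it is the weak limit, and that \eqref{e:quick} holds w.h.p. The bounds \eqref{e:exit} pass to the limit, and the assertion on $v$ follows from \eqref{e:nu}.
\end{proof}

\section{Motion and splitting of contact points}\label{s4}

The \emph{width} of points $a_0,\dots,a_k$ is the infimum of $|\sum s_ia_i|$ over unit vectors $s$ with $\sum s_i=0$. We use the following immediate fact repeatedly. Suppose that $(\theta_i,a_i)$ is a configuration of width $w$, and that another configuration is carried by disjoint balls $B(a_i,r)$. Then
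\begin{equation}\label{e:bary}
\text{the mass of $B(a_i,r)$ differs from $\theta_i$ by at most $r/w$.}
\end{equation}

Call a level $j$ \emph{$k$-good} if $S_j=\{a_0,\dots,a_k\}$ has width at least $e^{N/2}\rho_j$, the barycentric coordinates $\theta_i$ of $0$ are at least $1/L$, the bound \eqref{e:R} holds at each $a_i$ for $l\le j$, and
$$
\eta N^{2/5}\le A_j(a_i)\le L .
$$
We list the points by increasing first coordinate. The associated state $\s_j$ consists of $\theta$, the span $V$ of the differences $a_i-a_0$, and the matrices $A_j(a_i)$.

\smallskip
\noindent\textbf{Assumption (G$_k$)}: {\it Along a given sequence $\eps\to0$, the stopping level $j\in[-J,J]$ is $k$-good w.h.p., and $(t_j,\s_j,\Gamma(\s_j))$ converges in law to $(t,\s,\Gamma(\s))$, for a random $t\in[0,\infty)$ and a random state $\s$.}
\smallskip

Under this assumption, let $m$ be the first level $n\ge j$ at which $A_n$ has an eigenvalue at most $\lambda$ at some point of $S_n$. Put $m=2J$ if there is no earlier such level.

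\begin{proposition}[Motion]\label{p:move}
Assume {\bf(G$_k$)} with $k<d$. W.h.p. there is a configuration $b$ with points $b_i\in B(a_i,\rho_j)$ such that the following hold.
\begin{itemize}
\item[(i)] It minimizes $\E_{2J}$ among configurations with one point in each $B(a_i,3K\rho_j)$. The bound \eqref{e:R} holds at $b_i$ for $l\le2J$ and $|y|\le4K\rho_j$.
\item[(ii)] $S_m$ consists of one point in each $B(b_i,\rho_m)$, and $A_m\ge\lambda/2$ on $S_m$.
\item[(iii)] Let $\iota$ be the index of the point of $S_m$ with the smallest eigenvalue. For some level $u\in[m,m+\sqrt N]$, the matrix $A_u(b_\iota)$ has an eigenvalue at most $-\lambda$.
\end{itemize}
Moreover, $(\iota,t_m-t_j,A_m|_{S_m})$ converges in law, jointly with any $\F_j$-measurable variables that converge together with $\s_j$. Given their limits and $\s$, its limit has law $\cP_\s$.
\end{proposition}

\begin{proof}
Condition on $\F_j$, with $j$ being $k$-good, and write $\s_j=(\theta,V,\bA)$.

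(1) \emph{An implicit system.} Given $|p_i|<\eta N^{1/10}\rho_j$ and $|q_i|<\eta N^{1/10}\rho_j^2$, we seek a configuration $(\hat\theta_i,\hat a_i)$ and an affine function $\ell$ of slope $x$ such that
\begin{equation}\label{e:sys}
\nabla\psi_j(\hat a_i)+p_i=x,\qquad\psi_j(\hat a_i)+q_i=\ell(\hat a_i),\qquad0\le i\le k.
\end{equation}
Together with the barycentre condition, this is a square system. For $p=q=0$ it is solved by $(\theta,a,\ell_j)$. Let $\hat V$, $\hat\Pi$ and $\hat A^i=A_j(\hat a_i)$ refer to the points $\hat a_i$. The linearized system gives
\begin{equation}\label{e:lin}
\hat A^i\dot a_i+\dot p_i=\dot x,\qquad
\dot\ell(\hat a_i)=\dot q_i-p_i\cdot\dot a_i,\qquad
\sum_i\hat\theta_i\dot a_i\in\hat V .
\end{equation}
Suppose that $|\hat a_i-a_i|\le\rho_j$. Then $\hat A^i=A^i+\tO(\eta)$ by \eqref{e:hess}, and $(\hat\theta,\hat V)$ is within $Ce^{-N/2}$ of $(\theta,V)$. The second equation and the width bound show that the component of $\dot x$ in $\hat V$ is at most $Ce^{-N/2}\rho_j^{-1}(|\dot q|+|p||\dot a|)$. Multiply the first equation by $\hat\theta_i\dot a_i$, sum, and use the third. This gives
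$$
|\dot a|\lesssim(\eta N^{2/5})^{-1}\big(|\dot p|+|\dot q|/\rho_j\big).
$$
In particular the linearization is invertible. Continuation along rays yields a $C^1$ solution $\hat a(p,q)$ on the whole domain, with $|\hat a-a|\lesssim N^{-3/10}\rho_j$.

(2) \emph{A Kac--Rice identity.} The restrictions of $(\phi_{t_j,t})_{t\le t_{2J}}$ to the balls $B(a_i,e^{N/4}\rho_j)$ are independent. Realize them as restrictions of independent copies $\zeta^i_t$ of the whole process, and write $\zeta^i=\zeta^i_{t_{2J}}$. For $b\in(\R^d)^{k+1}$ put
$$
\Phi(b):=b-\hat a\big((\nabla\zeta^i(b_i))_i,(\zeta^i(b_i))_i\big),\qquad
Y^i_t(b):=A^i+\nabla^2\zeta^i_{t_j+t}(b_i),\quad t\le t_*:=t_{2J}-t_j ,
$$
the first wherever it is defined. By \eqref{e:sys}, a zero of $\Phi$ gives a configuration at whose points $\psi_{2J}$ has a common tangent plane.

Let $F(b)\ge0$ be a fixed functional of the shifted fields $\zeta^i_\cdot(b_i+\cdot)$, vanishing where $\Phi(b)$ is undefined. Then
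\begin{equation}\label{e:KR}
\Ee\sum_{b:\,\Phi(b)=0}F(b)=\Ee\big[F(0)\,|\det\nabla\Phi(0)|\big].
\end{equation}
Indeed, $\Phi(b)-b$ is stationary in $b$, so the left side is unchanged if the value $0$ is replaced by any $w$. Integrate over $w$ in a unit cube, apply the area formula, and use stationarity again.

To compute the Jacobian, put $\dot p_i=\nabla^2\zeta^i\,\dot b_i$ and $\dot q_i=p_i\cdot\dot b_i$ in \eqref{e:lin}, and let $y=\dot b-\dot a=\nabla\Phi\,\dot b$. Then $\dot\ell(\hat a_i)=p_i\cdot y_i$. Hence the vector with all $k+1$ entries equal to the $\hat V$-component of $\dot x$ has the form $Ey$, where $\|E\|\le e^{-N/2}$. For an operator $\mathbf B$ on $(\R^d)^{k+1}$, define on $(\R^d)^{k+1}\times\hat V^\perp$
$$
\mathsf M(\mathbf B)(y,w):=\Big(\mathbf By+(w,\dots,w),\ \hat\Pi\sum_i\hat\theta_iy_i\Big).
$$
Up to sign, its determinant is that of the compression of $\mathbf B$ defined by $(\hat\theta,\hat V)$. Equations \eqref{e:lin} give
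$$
\mathsf M(\hat\bA+\nabla^2\zeta)(\dot b,w)=\mathsf M(\hat\bA+E)(y,w+\hat\Pi\dot x).
$$
The map $(\dot b,w)\mapsto(y,w+\hat\Pi\dot x)$ is block triangular with determinant $\det\nabla\Phi$. So $\det\nabla\Phi$ is the ratio of the two determinants. If $D(Y_{t_*})\ge\eta N^{1/3}$ and $|Y_{t_*}|\lesssim1$, the perturbations of size $\tO(\eta)$ are negligible in this ratio, and
\begin{equation}\label{e:jac}
|\det\nabla\Phi|=(1+o(1))\,h(Y_{t_*})/h(\bA).
\end{equation}

Let $G(b)$ be the event on which the copies satisfy \eqref{e:R} at $b_i$ for $j<l\le2J$, and $Y=Y(b)$ has the following properties: $D(Y_t)\ge\eta N^{1/3}$ and $|Y_t|\lesssim1$ for $t\le t_*$, and $Y$ oscillates by $\tO(\eta)$ between consecutive levels. Weight the law of the fields by the density of $P^h$ for $Y(0)$. The condition on $D$ then holds w.h.p. by \eqref{e:doob}. The other conditions fail with unweighted probability at most $Ce^{-L^2}$, and the density has $L^2$ norm at most $\eps^{-C}$. So $G(0)$ has weighted probability $1-o(1)$.

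(3) \emph{Minimality.} Suppose that $\Phi(b)=0$ and $G(b)$ holds. Then the bounds \eqref{e:R} claimed in (i) hold, since for $l\le j$ they are inherited from $a_i$. Let $z$ have weights $\theta'_i$ and points $b_i+y_i$, with $r:=\max|y_i|\le4K\rho_j$. Choose $n\in[j,2J]$ with $\rho_n$ closest to $r$. By the common tangent plane and \eqref{e:taylor},
$$
\E_{2J}(z)-\E_{2J}(b)=\tfrac12\sum_i\theta_i'\,y_i\cdot Y^i_{t_n-t_j}y_i+\tO(\eta r^2).
$$
Here $\sum\theta_i'y_i\in\hat V$, and $(\theta',\hat V)$ is within $e^{-N/3}$ of $(\theta,V)$. The lower bound on $D$ gives
\begin{equation}\label{e:grow}
\E_{2J}(z)-\E_{2J}(b)\ge L^{-C}\eta N^{1/3}r^2 .
\end{equation}
This proves (i), and shows that at most one zero of $\Phi$ satisfies $G$. By \eqref{e:KR} and \eqref{e:jac}, such a zero $b$ exists w.h.p., and the law of $Y(b)$ is within $o(1)$ of $P^h$ in total variation. The error is uniform in the conditioning.

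(4) \emph{The contact sets.} We show by induction on $n\in[j,m]$ that $S_n$ consists of one point in each $B(b_i,\rho_n)$. This is true for $n=j$. Suppose it is true for $n-1<m$. By \eqref{e:loc}, $S_n$ lies in the balls of radius $K\rho_{n-1}$ around $S_{n-1}$. On these balls $A_n\ge\lambda-\tO(\eta)\ge\lambda/2$, by \eqref{e:hess}. So each contains at most one contact point, and at least one by \eqref{e:bary}. The resulting configuration $z$ satisfies $\E_n(z)\le\E_n(b)$. Now \eqref{e:grow} and \eqref{e:tail} give $\eta N^{1/3}r^2\lesssim\eta\rho_n^2$, so $r\le\rho_n$. This proves (ii).

By \eqref{e:hess}, the Hessians on $S_n$ are $Y_{t_n-t_j}+\tO(\eta)$ for $j\le n\le m$. Apply Proposition \ref{p:exit}, using Skorokhod's representation for the convergence in (G$_k$). Since $\sigma_0$ is tight and $t_*\to\infty$, w.h.p. $\sigma_{2\lambda}\le t_m-t_j\le\sigma_0$. Each level lasts at least $\eps/L$, so by \eqref{e:quick} there are only $\tO(N^{2/5})$ levels between $\sigma_{2\lambda}$ and $\sigma_{-2\lambda}$. Over these levels $Y$ changes by $o(1)$. This proves the convergence. Taking for $u$ the first level after $\sigma_{-2\lambda}$ proves (iii).
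\end{proof}

\begin{proposition}[Splitting]\label{p:split}
Assume {\bf(G$_k$)} with $k<d$, and put $n:=m+N$. Let $v$ be a unit eigenvector for the smallest eigenvalue of $A_m$ at the point of $S_m$ with index $\iota$. W.h.p. the level $n$ is $(k+1)$-good. The set $S_n$ has two points $a,a'$ within $2\rho_m$ of the point with index $\iota$, and one within $2\rho_m$ of each other point of $S_m$. The Hessians at corresponding points differ by $o(1)$, and
\begin{equation}\label{e:split}
e^{-N/10}\rho_m\le|a-a'|\le\rho_m,\qquad \frac{a'-a}{|a'-a|}=\pm v+o(1).
\end{equation}
Each point of $S_n$ is within $K\rho_n$ of some $x_i$ from Proposition \ref{p:unif}, and its weight is at least $\min_i\Theta_i-e^{-N/2}$. Finally, $\Gamma(\s_n)$ converges to $\Gamma'$, jointly with the convergence in Proposition \ref{p:move}.
\end{proposition}

\begin{proof}
In this proof $a_i$ denotes the points of $S_m$, and $A^i:=A_m(a_i)$. Proposition \ref{p:move} shows that the following hold w.h.p. We have $n\le J$, $|\Pi v|\ge1/L$ and $A^i\le L/2$. All eigenvalues of the $A^i$ are at least $1/L$, except the smallest eigenvalue of $A^\iota$. The weights are at least $1/(2L)$, and the width is at least $\frac12e^{N/2}\rho_m$.

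The points $a_i$ are regular. So for $x,y\in B(a_i,2K\rho_m)$, \eqref{e:R} and Proposition \ref{p:T} give $A_m(y)\ge\lambda/4$ and
\begin{gather}
|A_n(y)-A^i|\le\delta:=\eta N^3,\label{e:delta}\\
\psi_n(y)-\psi_n(x)-\nabla\psi_n(x)\cdot(y-x)\ge\tfrac\lambda8|y-x|^2-\tO(\eta\rho_m)|y-x|.\label{e:breg}
\end{gather}
Let $\cZ$ consist of the configurations with two points in $B(a_\iota,5\rho_m)$ and one in each $B(a_i,5\rho_m)$, $i\ne\iota$.

(1) \emph{A minimizer in $\cZ$ splits.} Let $z$ minimize $\E_n$ in $\cZ$. Let $a,a'$ be its points near $a_\iota$, and let $\vartheta$ be the smaller of their weights. Replace $b_\iota$ by two equally weighted points $b_\iota\pm\rho_uw$, where $w$ is a unit eigenvector from Proposition \ref{p:move}(iii). By \eqref{e:taylor}, this gives an element of $\cZ$ and lowers $\E_{2J}$ by at least $L^{-C}\lambda\rho_u^2$. On the other hand, merging $a$ and $a'$ at their barycentre changes $\E_n(z)$ by at most $CL\vartheta|a-a'|^2$, and produces a competitor in Proposition \ref{p:move}(i). By \eqref{e:tail}, $|\E_n-\E_{2J}|\lesssim\eta N\rho_n^2$ on $\cZ$, which is negligible. Hence $\lambda\rho_u^2\lesssim\vartheta|a-a'|^2$. Since $u\le m+\sqrt N$,
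\begin{equation}\label{e:sep}
\vartheta\ge e^{-N/10},\qquad|a-a'|\ge e^{-N/10}\rho_m .
\end{equation}

If $|a-a'|>\rho_m$, then \eqref{e:breg}, with $x$ the barycentre of the pair, shows that merging strictly lowers $\E_n$. So $|a-a'|\le\rho_m$. Comparison with the configuration on $S_m$ gives $\mu_z[\psi_m-\ell_m]\lesssim\eta\rho_m^2$. Since $\psi_m-\ell_m\ge\frac\lambda8|y-a_i|^2$ on the $i$th ball, the barycentre of $\mu_z$ in that ball is within $\rho_m$ of $a_i$. Thus all points of $z$ are within $2\rho_m$ of the centres.

All weights are positive and all points are interior. By Lagrange multipliers there is an affine $\ell$ such that $f:=\psi_n-\ell$ and $\nabla f$ vanish at the points of $z$. Put $\mathbf e:=(a'-a)/|a'-a|$. From $\nabla f(a)=\nabla f(a')$ and \eqref{e:delta} we get $|A^\iota\mathbf e|\le\delta$. Consequently $\mathbf e=\pm v+\tO(\delta)$, and on $B(a_\iota,5\rho_m)$,
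\begin{equation}\label{e:valley}
|\nabla^2f\,\mathbf e|\le2\delta,\qquad w\cdot\nabla^2f\,w\ge|w|^2/(2L)\quad\text{for }w\perp\mathbf e.
\end{equation}

(2) \emph{There is no further contact point.} Apply Proposition \ref{p:margin} to $\cZ$ with $\gamma=\eps^{3/4}$. Since $\gamma N^2/\eta\le\eps^{1/5}$, w.h.p. we can choose $z$ to satisfy \eqref{e:margin}. It is then the only minimizer, up to exchanging $a$ and $a'$.

Let $y'\in B(a,\rho_m)$ lie on the line through $a$ and $a'$, and put $r=\dist(y',\{a,a'\})$. We can replace one of $a,a'$ by $y'$ and readjust the two weights, keeping their sum and barycentre, so that $y'$ has positive weight. Then \eqref{e:margin} and \eqref{e:g} give $f(y')\ge c\gamma r^2$. By \eqref{e:valley}, $|\nabla f(y')|\le2\delta r$. So for $y=y'+w\in B(a,\rho_m)$ with $w\perp\mathbf e$,
$$
f(y)\ge c\gamma r^2-2\delta r|w|+|w|^2/(4L).
$$
Since $L\delta^2=o(\gamma)$, this is positive unless $y\in\{a,a'\}$. On the rest of $B(a_\iota,K\rho_m)$ we have $f>0$ by \eqref{e:breg} with $x=a$. On the other balls $B(a_i,K\rho_m)$, $f$ is strictly convex by \eqref{e:delta}. By \eqref{e:loc} every global minimizer of $\E_n$ is carried by these balls. Hence $z$ is a global minimizer, $\ell=\ell_n$, and $S_n$ is the set of points of $z$.

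(3) \emph{The new points are nondegenerate.} Put $m':=m+N/2$ and condition on $\F_{m'}$. Let $R$ be the covariance of $\zeta:=\psi_n-\psi_{m'}$, and put $\kappa:=\partial_v^4R(0)$. Then $\eps N\lesssim\kappa\lesssim\eps N$ and $|\partial_v^2R(0)|\lesssim\eps\rho_{m'}^2$. Take a smooth $\pi\ge0$, equal to one on $B(0,1)$ and supported in $B(0,2)$, and set
$$
g_x(y):=\kappa^{-1}\big[\partial_v^2R(y-x)-\partial_v^2R(0)\,\pi\big((y-x)/\rho_{m'}\big)\big].
$$
The function $-\partial_v^2R$ is a covariance supported in $B(0,\rho_{m'})$. So $g_x\ge0$, and $g_x$ vanishes at $x$ and outside $B(x,2\rho_{m'})$. Also $\partial_v^2g_x(x)=1$. The Cameron--Martin norm of $g_x$ is $\tO(\eta^{-1}N^{-1/2})$, and its Wiener integral is $\kappa^{-1}(\partial_v^2\zeta(x)+\Xi_x)$, where $\Xi_x$ comes from the second term. By \eqref{e:CM} and the entropy bound, w.h.p. $|\Xi_x|\lesssim\eta\sqrt N$ for all $x\in B(a_\iota,5\rho_m)$.

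Suppose that $\partial_v^2\psi_n(x)\le2\eta N^{2/5}$ for some $x\in\{a,a'\}$. Since $x$ is a regular contact point, $A_n(x)\ge0$, and \eqref{e:taylor} gives $A_{m'}(x)\ge-\tO(\eta)$. Thus $\partial_v^2\zeta(x)\le3\eta N^{2/5}$. So the Wiener integral of $g_x$ is at most $B/2$, for a deterministic $B=\tO(\eta^{-1}N^{-1/2})$.

Consider the elements of $\cZ$ whose two points near $a_\iota$ are at least $3\rho_{m'}$ apart, and take increasing finite subfamilies with dense union. By \eqref{e:sep}, their minimizers converge to $z$ up to order. In each subfamily apply Proposition \ref{p:iso} with the function $g_x$, the functional $\partial_v^2\psi_n(x)$ and the threshold $3\eta N^{2/5}$. Do this once with $x$ the first and once with $x$ the second of the two points. By Fatou's lemma, the event just considered has probability at most
$$
o(1)+C\eta N^{2/5}B=o(1)+\tO(N^{-1/10}).
$$
So w.h.p. $v\cdot A_nv>2\eta N^{2/5}$ at $a$ and $a'$. By \eqref{e:delta}, the block of $A_n$ between $v$ and $v^\perp$ has norm at most $\delta$, and the block on $v^\perp$ is at least $1/(2L)$. Since $L\delta^2=o(\eta)$, we obtain $A_n\ge\eta N^{2/5}$ at both points.

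(4) \emph{The new state.} By \eqref{e:split} and $|\Pi v|\ge1/L$, the width of $S_n$ is at least $L^{-C}e^{-N/10}\rho_m\ge e^{4N/5}\rho_n$. The span of its differences converges to $V'$. The measure $\sum\Theta_i\delta_{x_i}$ is carried by the balls of radius $K\rho_n$ around $S_n$. By \eqref{e:bary}, their masses differ from the weights of $z$ by at most $Ke^{-4N/5}$. By \eqref{e:sep} they are therefore positive, hence at least $\min\Theta_i$. This proves the assertion on the weights, and shows that $n$ is $(k+1)$-good w.h.p.

At $a$ and $a'$, the compression of $A_n^{-1}$ to $\mathbf e^\perp$ is the inverse of a Schur complement. By \eqref{e:valley} and (3), this complement differs from the compression of $A_n$ to $\mathbf e^\perp$ by at most $4\delta^2/(\eta N^{2/5})=o(1)$. Its inverse therefore converges to the Moore--Penrose inverse of $A'^\iota$. Since $\mathbf e$ belongs to the subspace of $\s_n$, it follows that $\Gamma(\s_n)\to\Gamma'$.
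\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{s5}

\begin{proof}[Proof of Theorem \ref{T:main}]
It suffices to show that every sequence $\eps\to0$ has a subsequence with the stated limit. We pass to subsequences freely, and argue in four steps.

\smallskip
\textbf{Step 1: The limiting chain.} By Proposition \ref{p:loc}, (G$_0$) holds at $j_0=-J$, with limiting time $\tau_0=0$ and state $\s^{(0)}=(1,\{0\},I)$. Applying Propositions \ref{p:move} and \ref{p:split} in turn gives stopping levels $m_k$ and $j_k=\min(m_k+N,J)$, $1\le k\le d$, with (G$_k$) at $j_k$. The limiting weights are positive because they are at least $\min\Theta_i$.

We obtain a joint limit $(\iota_k,\tau_k,\s^{(k)})_{k\le d}$, in which $\tau_k$ is the limit of $t_{m_k}$ and of $t_{j_k}$. Given the first $k$ steps, $(\iota_{k+1},\tau_{k+1}-\tau_k,\bA')$ has law $\cP_{\s^{(k)}}$. The state $\s^{(k+1)}$ has subspace $V'$. Its matrices are those of $\bA'$, with the singular one listed twice. The weight $\theta^{(k)}_{\iota_{k+1}}$ is divided between the two copies, in a proportion about which we assume nothing. The other weights are unchanged, by \eqref{e:bary}.

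The two copies are adjacent in the list, and the order of the other points is preserved. Indeed, each splitting direction has nonzero first coordinate in the limit, and later displacements are at most $K\rho_{j_k}$, which is negligible compared with the distance in \eqref{e:split}. The times $\tau_k$ are finite and strictly increasing. For $k=0$ we have $h=1$, so $\tau_1$ has the law of $\sigma$ under $P_I$.

\smallskip
\textbf{Step 2: The axes of the cell.} The set $S_{m_k}$ has $k$ points. By \eqref{e:loc}, $\cC$ lies within $K\rho_{m_k}$ of their affine span, so $r_k\le CK\rho_{m_k}$. Conversely, both points created in the $l$th splitting are within $K\rho_{j_l}$ of $S_\infty$. So $\cC-\cC$ contains a vector of length at least $e^{-N}\rho_{m_l}$, whose direction converges to the $l$th kernel vector $v_l$, up to sign. The vectors $v_1,\dots,v_d$ are almost surely linearly independent. Using $l\le k$, we get $r_k\ge e^{-2N}\rho_{m_k}$ w.h.p. Since $\eps N\to0$,
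$$
r_k^{-2\eps}=(1+o(1))\,t_{m_k}.
$$
By John's theorem $M\asymp r_1\cdots r_d$. This proves the asserted convergence along the subsequence.

\smallskip
\textbf{Step 3: Identification of the law.} Put $X:=(\iota_k,\tau_k)_{k\le d}$ and $w:=\prod_{k=1}^d1/\theta^{(k-1)}_{\iota_k}$. We compute $\Ee[wF(X)]$, for $F\ge0$, in two ways.

First, $\Gamma(\s^{(k+1)})=\Gamma'$ however the weight is divided. Condition successively on the first $d-1,d-2,\dots,0$ steps and use \eqref{e:P}. The factors $\theta_\iota$ cancel against $w$, the determinants telescope, and the remaining kernels do not involve the weights. Since $\det\Gamma(\s^{(0)})=\det\Gamma(\s^{(d)})=1$,
\begin{equation}\label{e:KK}
\Ee[wF(X)]=\int F\,\prod_{k=0}^{d-1}d\cK_{V^{(k)},\bA^{(k)}}.
\end{equation}

Second, each of the $d+1$ points of $S_{j_d}$ is within $K\rho_{j_d}$ of exactly one $x_i$, in the same order. So $\theta^{(d)}$ is the limit of $\Theta$. The variable $|x_i-x_{i-1}|^{-2\eps}$ converges to the time of the splitting which separated these two points. These $d$ times are a permutation of the $\tau_k$, and they determine $X$. By Proposition \ref{p:unif}, $\theta^{(d)}$ is therefore uniform on the simplex and independent of $X$.

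Fix $\iota_1,\dots,\iota_d$ and parametrize the simplex by the proportions $U_1,\dots,U_d\in(0,1)$ of the successive divisions. The $k$th division moves a cut point of $[0,1]$ by $\theta^{(k-1)}_{\iota_k}dU_k$. So the uniform law is $d!\,w^{-1}\,dU$. Hence $\Ee[w\,|\,X]=d!$, and the law of $X$ is $1/d!$ times the measure in \eqref{e:KK}.

It remains to rewrite this measure. Sequences $(\iota_k)$ correspond bijectively to trees $T\in\mathbb T_d$ together with an ordering of the nodes in which parents precede children. The product of the factors $|\Pi v_k|^2$ is $\det(v_1,\dots,v_d)^2$. A matrix evolves under $Q$ while other matrices split, and under $\nu$ in the step in which it splits itself. By \eqref{e:nu}, these pieces combine to a single factor $\nu_{A_x^-}$, restricted by the given order of the times. Matrices which never split contribute total mass one. Ties between times have measure zero, since the time marginal of $\nu_A$ has no atoms. Summing over the orderings gives \eqref{e:main}. In particular the limit does not depend on the subsequence.

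\smallskip
\textbf{Step 4: The Press--Schechter formula.} If $d=1$, then $\tau_1$ is the time at which a standard Brownian motion from $1$ hits $0$. It has the law of $\mathcal N^{-2}$, so $M^\eps$ converges in law to $|\mathcal N|$.

Let $d\ge2$. By \eqref{e:exit}, $\Ee\tr\Gamma(\s^{(k)})^{-1}\le d$ for all $k$, and hence $\Pp(\tau_d>t)\le Ct^{-1/2}$. Before $\tau_1$, the first two diagonal entries of $I+W$ are positive. After a linear change of variables, they form a standard planar Brownian motion in a wedge of angle $\alpha<\pi$. Its exit time has finite moments of all orders below $\pi/(2\alpha)$, by Spitzer's theorem \cite{Sp}. So $\tau_1$ has a finite moment of some order above $1/2$, and $\tau_d$ has finite moments of all orders below $1/2$. H\"older's inequality gives
$$
\Ee\big[(\tau_1\cdots\tau_d)^{1/(2d)}\big]\le\Ee\big[\tau_1^{1/(2d)}\tau_d^{(d-1)/(2d)}\big]<\infty .
$$
If \eqref{e:PS} held in the limit, then $(\tau_1\cdots\tau_d)^{1/(2d)}$ would have the law of $\delta_c/|\mathcal N|$, whose mean is infinite. This completes the proof.
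\end{proof}

\end{document}
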